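\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\Id{\mathrm{Id}}
\def\tr{\mathrm{tr}}
\def\SL#1{{S\!L}_{#1}}
\def\defn#1{{\bf #1}}

\newtheorem{proposition}{Proposition}

\begin{document}

\title[Duality of $\SL{k}$-tilings]{Duality of $\SL{k}$-Tilings from a Single Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergeron and Reutenauer proved that the adjacent minors of order $k-1$ of a tame $\SL{k}$-tiling form another tame $\SL{k}$-tiling, and that this duality exchanges the adjacent minors of orders $r$ and $k-r$. We obtain the whole of this theorem by evaluating one $k\times k$ determinant in two ways. The only properties of determinants required are the product rule and the rule for block triangular matrices.
\end{abstract}

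\maketitle

{\setcounter{tocdepth}{1}\parskip=0pt\footnotesize\tableofcontents}
\parskip=8pt

\section{Introduction}\label{sec_intro}
Coxeter's frieze patterns \cite{coxeter} and the $T$-systems of mathematical physics \cite{dfk} both give rise to arrays in which every $k\times k$ block has determinant one. Such arrays were studied by Bergeron and Reutenauer \cite{br} under the name of \defn{$\SL{k}$-tilings}, those of rank $k$ being called \defn{tame}. Their central result is a duality theorem. On replacing each block of order $k-1$ of a tame $\SL{k}$-tiling by its determinant, one gets a tame $\SL{k}$-tiling again. Up to a shift, the adjacent minors of order $r$ of the new tiling are those of order $k-r$ of the old one. In particular, performing the operation twice restores the original entries, as in Figure~\ref{fig1}.

\begin{figure}[ht]
$$
\begin{array}{ccccc}
1&1&1&1&1\\
1&\mathbf{2}&\mathbf{3}&\mathbf{4}&5\\
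1&\mathbf{3}&\mathbf{6}&\mathbf{10}&15\\
1&\mathbf{4}&\mathbf{10}&\mathbf{19}&31\\
1&5&15&31&53
\end{array}
\ \longrightarrow\
\begin{array}{cccc}
1&1&1&1\\
1&3&6&10\\
1&6&14&25\\
1&10&25&46
\end{array}
\ \longrightarrow\
\begin{array}{ccc}
\mathbf{2}&\mathbf{3}&\mathbf{4}\\
\mathbf{3}&\mathbf{6}&\mathbf{10}\\
\mathbf{4}&\mathbf{10}&\mathbf{19}
\end{array}
$$
\caption{Part of an $\SL{3}$-tiling of \cite{br}, dualized twice.}\label{fig1}
\end{figure}

The original proof starts from the linear recurrences satisfied by rows and columns, carries out a signed computation in an exterior power, and ends with Jacobi's theorem on complementary minors. A further argument gives the tameness of the dual. For friezes, the duality was later interpreted as projective duality by Morier-Genoud, Ovsienko, Schwartz and Tabachnikov \cite{most} (see also \cite{survey}). For integer tilings, Peterson and Serhiyenko \cite{ps} describe the dual, and recover its involutive character, through a bijection with pairs of paths in $\Z^k$. That bijection rests in turn on the Pl\"ucker friezes of \cite{bfgst}.

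We show that the two minors which the theorem compares are the determinant of one and the same $k\times k$ matrix, written in two bases. This single computation identifies the entries of the dual, bounds its rank, and gives all its adjacent minors. It involves no recurrence, exterior power, Pl\"ucker relation, induction or genericity argument, and no sign ever appears. Neither Jacobi's theorem nor the Cauchy--Binet formula is invoked.

Three ingredients are borrowed. The factorization of a tiling into row and column vectors occurs in \cite{br}. Our auxiliary vectors are those of the \defn{twist} of Marsh and Scott \cite{marsh}, normalized as by Muller and Speyer \cite{muller}, who also use the triangular pairing between a matrix and its twist. Finally, the device of mixing two families of columns to get a block triangular product comes from the classical proof of the Desnanot--Jacobi identity (see \cite[Th.~3.12]{bressoud}). Our contribution is the choice of the matrix~\eqref{def_Z}, which handles the rows and the columns of the tiling at once.

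\section{Definitions}\label{sec_defn}
We keep the notation of \cite{br}. Fix an integer $k\geq 1$ and a field $\K$. Given an array $\A=(a_{ij})_{i,j\in\Z}$ over $\K$, put
$$
\A_{ij}^{(m)}:=(a_{i+p,j+q})_{0\leq p,q<m},\qquad M_{ij}^{(m)}:=\det \A_{ij}^{(m)},
$$
an empty determinant being equal to $1$. The $M_{ij}^{(m)}$ are the \defn{adjacent minors} of order $m$. The array is an \defn{$\SL{k}$-tiling} when $M_{ij}^{(k)}=1$ for all $i$ and $j$. Its rank is then at least $k$, and it is \defn{tame} when the rank equals $k$. Translates are written $(p,q)\cdot\A:=(a_{i+p,j+q})_{i,j}$.

An array has rank at most $k$ if and only if
\begin{equation}\label{factor}
a_{ij}=u_i\,v_j\qquad (i,j\in\Z)
\end{equation}
for some row vectors $u_i\in\K^{1\times k}$ and column vectors $v_j\in\K^{k\times 1}$. Indeed, \eqref{factor} just says that every column of $\A$ is a combination of the $k$ columns of the matrix with rows $u_i$. Let $U_i$ be the square matrix with rows $u_i,\ldots,u_{i+k-1}$, and $V_j$ the one with columns $v_j,\ldots,v_{j+k-1}$. Then $U_iV_j=\A_{ij}^{(k)}$, so that \eqref{factor} defines an $\SL{k}$-tiling exactly when
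\begin{equation}\label{unimodular}
\det U_i\,\det V_j=1\qquad (i,j\in\Z).
\end{equation}

\section{Tame $\SL{k}$-tilings}\label{sec_tame}
For completeness, we reprove the results of \cite{br} by which tame tilings are recognized and constructed. \emph{The proof of the duality theorem does not use this section.}

If $w_0,\ldots,w_{k-1}$ is a basis of $\K^k$ and $w_k=c_0w_0+\cdots+c_{k-1}w_{k-1}$, then
\begin{equation}\label{slide}
\det(w_1,\ldots,w_k)=(-1)^{k-1}c_0\,\det(w_0,\ldots,w_{k-1}).
\end{equation}
An $\SL{k}$-tiling is \defn{$0$-free} if none of its adjacent minors of order $k-1$ vanishes. In \cite{br}, the $0$-free case of the next statement is obtained through Dodgson condensation. It suffices to use \eqref{slide}.

\begin{proposition}\label{prop_tame}
If an $\SL{k}$-tiling is $0$-free, or if all its adjacent minors of order $k+1$ vanish, then it is tame.
\end{proposition}

\begin{proof}[\bf Proof.]
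Denote the columns by $C_j$, and fix $j$. For each $i$ there is a unique vector $c(i)=(c_0,\ldots,c_{k-1})$ for which the relation
\begin{equation}\label{relation}
C_{j+k}=c_0C_j+\cdots+c_{k-1}C_{j+k-1}
\end{equation}
holds in rows $i,\ldots,i+k-1$, and $c_0=(-1)^{k-1}$ by \eqref{slide}.

We claim that $c(i)=c(i+1)$. The first coordinate of $c(i)-c(i+1)$ is zero, and the others form a vector in the kernel of $\A_{i+1,j+1}^{(k-1)}$. This settles the $0$-free case. In the other case, subtract the right-hand side of \eqref{relation} from the last column of $\A_{ij}^{(k+1)}$. Only the bottom entry of that column can survive, and it equals $M_{ij}^{(k+1)}=0$. So \eqref{relation} holds in row $i+k$ too, and again $c(i)=c(i+1)$.

Thus \eqref{relation} holds in every row. As $c_0=\pm1$, the span of $C_j,\ldots,C_{j+k-1}$ is independent of $j$, hence contains all the columns.
\end{proof}

In a tame tiling, any $k$ consecutive columns are a basis of the column space. So \eqref{relation} holds with $c_0=(-1)^{k-1}$ and a unique $\lambda_j=(c_1,\ldots,c_{k-1})$. The rows give vectors $\gamma_i\in\K^{k-1}$ in the same way.

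\begin{proposition}\label{prop_data}
Given $S\in\SL{k}(\K)$ and sequences $(\lambda_j)_{j\in\Z}$, $(\gamma_i)_{i\in\Z}$ in $\K^{k-1}$, exactly one tame $\SL{k}$-tiling $\A$ has these coefficients and satisfies $\A_{00}^{(k)}=S$.
\end{proposition}

\begin{proof}[\bf Proof.]
We argue as in \cite[Prop.~3]{br}. The recurrences can be run in both directions, whence uniqueness. For existence, start from $U_0=\Id$ and $V_0=S$, and use the recurrences to define all $u_i$ and $v_j$. By \eqref{slide}, every $U_i$ and $V_j$ has determinant $1$, so \eqref{factor} is the required tiling.
\end{proof}

\section{Dual tilings}\label{sec_dual}
The \defn{$m$-derived array} of $\A$ is $\partial_m\A:=\big(M_{ij}^{(m)}\big)_{i,j}$. The operators $\partial_m$ commute with translations, $\partial_1\A=\A$, and all entries of $\partial_0\A$ are equal to $1$. The \defn{dual} of an $\SL{k}$-tiling is $\A^*:=\partial_{k-1}\A$. For instance, Figure~\ref{fig1} shows parts of the tame $\SL{3}$-tiling and its dual with entries
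\begin{equation}\label{example}
a_{ij}=1+ij+\binom{i}{2}\binom{j}{2},\qquad
a^*_{ij}=1+ij+\binom{i+1}{2}\binom{j+1}{2}.
\end{equation}
Here is the duality theorem, whose proof is given in Section~\ref{sec_proofs}.

\begin{proposition}[{Bergeron--Reutenauer \cite[Prop.~6]{br}}]\label{prop_dual}
Let $\A$ be a tame $\SL{k}$-tiling. Then so is $\A^*$, and
\begin{equation}\label{duality}
\partial_r\A^*=(r-1,r-1)\cdot\partial_s\A
\end{equation}
whenever $r,s\geq 0$ and $r+s=k$. In particular, $(\A^*)^*=(k-2,k-2)\cdot\A$.
\end{proposition}

\section{Proofs}\label{sec_proofs}

\begin{proof}[\bf Proof of Proposition~\ref{prop_dual}.]
Write $a_{ij}=u_iv_j$ as in \eqref{factor}. Let $x_i$ be the first column of $U_i^{-1}$, and $y_j$ the first row of $V_j^{-1}$, so that
\begin{equation}\label{pairing}
u_ix_i=y_jv_j=1,\qquad u_{i+t}\,x_i=y_j\,v_{j+t}=0\quad (0<t<k).
\end{equation}
Let $\B$ be the array with entries $b_{ij}:=y_jx_i$, which has rank at most $k$. Let $Y_j$ be the matrix with rows $y_j,\ldots,y_{j+k-1}$. By \eqref{pairing}, $Y_jV_j$ is lower unitriangular. Comparing with \eqref{unimodular}, we get $\det Y_j=\det U_i$ for all $i$ and $j$.

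Now fix $i$, $j$ and $r+s=k$, and form the $k\times k$ matrix
\begin{equation}\label{def_Z}
Z:=\big(x_i,\ldots,x_{i+r-1},\ v_{j+r},\ldots,v_{j+k-1}\big).
\end{equation}
For $0\leq p,q<k$, the $(p,q)$ entries of $U_iZ$ and $Y_jZ$ are respectively $u_{i+p}x_{i+q}$ and $b_{i+q,j+p}$ if $q<r$. They are $a_{i+p,j+q}$ and $y_{j+p}v_{j+q}$ if $q\geq r$. Hence, by \eqref{pairing},
\begin{equation}\label{two_ways}
U_iZ=\begin{pmatrix} R&\star\\[3pt] 0&\A_{i+r,j+r}^{(s)}\end{pmatrix},
\qquad
Y_jZ=\begin{pmatrix} \big(\B_{ij}^{(r)}\big)^{\tr}&0\\[3pt] \star&L\end{pmatrix},
\end{equation}
with $R$ upper unitriangular, $L$ lower unitriangular, and stars marking blocks that play no role. The two products have the same determinant, so $\det\B_{ij}^{(r)}=M_{i+r,j+r}^{(s)}$. In other words,
\begin{equation}\label{key}
\partial_r\B=(r,r)\cdot\partial_s\A .
\end{equation}

For $r=1$, this says that $\B=(1,1)\cdot\A^*$. Therefore $\A^*$ has rank at most $k$, and \eqref{key} is the desired identity \eqref{duality}. Its case $r=k$ shows that $\A^*$ is an $\SL{k}$-tiling, necessarily tame, and its case $r=k-1$ is the formula for $(\A^*)^*$.
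\end{proof}

To see the argument at work on \eqref{example}, take $u_i=v_i^{\tr}=\big(1,\,i,\,\binom{i}{2}\big)$. Then $y_i=x_i^{\tr}=\big(\binom{i+2}{2},\,-i-1,\,1\big)$. For $i=j=0$ and $r=2$, we find
$$
Z=\begin{pmatrix}1&3&1\\-1&-2&2\\1&1&1\end{pmatrix},\quad
U_0Z=\begin{pmatrix}1&3&1\\0&1&3\\0&0&\mathbf{6}\end{pmatrix},\quad
Y_0Z=\begin{pmatrix}\mathbf{3}&\mathbf{6}&0\\ \mathbf{6}&\mathbf{14}&0\\10&25&1\end{pmatrix}.
$$
The two bold blocks sit at the centres of the first two arrays of Figure~\ref{fig1}, and both have determinant $\det Z=6$.

\section{Closing remarks}\label{sec_closing}

\subsection*{Commutative rings}
Over a commutative ring, call an $\SL{k}$-tiling tame when its adjacent minors of order $k+1$ vanish, as is done for $\Z$ in \cite{ps}. Proposition~\ref{prop_dual} remains true. Indeed, the second case of Proposition~\ref{prop_tame} only inverts matrices of determinant $1$, so it still yields \eqref{factor}. The matrices $U_i$ and $V_j$ are invertible by \eqref{unimodular}, and the proof of \eqref{key} is unchanged. Lastly, each submatrix of order $k+1$ of $\B$ is the product of a $(k+1)\times k$ matrix by a $k\times(k+1)$ matrix, so its determinant is zero.

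\subsection*{A converse}
Let $\A$ be any array of rank $k$ over $\K$ whose adjacent minors of order $k$ are nonzero, and keep the notation $\A^*=\partial_{k-1}\A$. We still have \eqref{two_ways} and $\det Y_j=1/\det V_j$, so that
$$
\det\B_{ij}^{(r)}=M_{i+r,j+r}^{(s)}\big/M_{ij}^{(k)}.
$$
The case $r=1$ gives $a^*_{i+1,j+1}=(\det U_i)\,b_{ij}\,(\det V_j)$. Extracting these factors from rows and columns, we obtain
\begin{equation}\label{general}
(\partial_r\A^*)_{ij}=M_{i+r-1,j+r-1}^{(s)}\ \prod_{t=0}^{r-2}M_{i+t,j+t}^{(k)}\qquad(1\leq r\leq k).
\end{equation}
The closing remarks of the arXiv version of \cite{br} suggest that the validity of \eqref{duality} for a single pair $(r,s)$ might force an array of rank $k$ to be an $\SL{k}$-tiling. Formula \eqref{general} shows that some further hypothesis is needed. In a tame $\SL{k}$-tiling over $\mathbb{Q}$, change the sign of every row whose index is a multiple of $k$. All adjacent minors of order $k$ become $-1$, and yet \eqref{duality} continues to hold for every odd $r$.

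\begin{thebibliography}{10}

\bibitem{bfgst}
{\sc K.~Baur, E.~Faber, S.~Gratz, K.~Serhiyenko, and G.~Todorov},
{\em Friezes satisfying higher $\SL{k}$-determinants},
Algebra Number Theory {\bf 15} (2021), 29--68.

\bibitem{br}
{\sc F.~Bergeron and C.~Reutenauer},
{\em $\SL{k}$-tilings of the plane},
Illinois J. Math. {\bf 54} (2010), 263--300; arXiv:1002.1089.

\bibitem{bressoud}
{\sc D.M.~Bressoud},
{\em Proofs and Confirmations},
Cambridge University Press, 1999.

\bibitem{coxeter}
{\sc H.S.M.~Coxeter},
{\em Frieze patterns},
Acta Arith. {\bf 18} (1971), 297--310.

\bibitem{dfk}
{\sc P.~Di Francesco and R.~Kedem},
{\em Positivity of the $T$-system cluster algebra},
arXiv:0908.3122.

\bibitem{marsh}
{\sc B.~Marsh and J.~Scott},
{\em Twists of Pl\"ucker coordinates as dimer partition functions},
Comm. Math. Phys. {\bf 341} (2016), 821--884; arXiv:1309.6630.

\bibitem{survey}
{\sc S.~Morier-Genoud},
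{\em Coxeter's frieze patterns at the crossroads of algebra, geometry and combinatorics},
Bull. Lond. Math. Soc. {\bf 47} (2015), 895--938; arXiv:1503.05049.

\bibitem{most}
{\sc S.~Morier-Genoud, V.~Ovsienko, R.E.~Schwartz, and S.~Tabachnikov},
{\em Linear difference equations, frieze patterns, and the combinatorial Gale transform},
Forum Math. Sigma {\bf 2} (2014), e22.

\bibitem{muller}
{\sc G.~Muller and D.E.~Speyer},
{\em The twist for positroid varieties},
Proc. Lond. Math. Soc. {\bf 115} (2017), 1014--1071; arXiv:1606.08383.

\bibitem{ps}
{\sc Z.~Peterson and K.~Serhiyenko},
{\em $\SL{k}$-tilings and paths in $\Z^k$},
arXiv:2504.01693.

\end{thebibliography}
\end{document}
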